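\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\N}{\mathbb N}
\newcommand{\cont}{\mathfrak c}
\newcommand{\opB}{\mathscr B}
\newcommand{\opG}{\mathscr G}
\newcommand{\opI}{\mathscr I}
\newcommand{\opJ}{\mathscr J}
\newcommand{\opV}{\mathscr V}
\newcommand{\opW}{\mathscr W}
\newcommand{\clS}{\mathsf S}
\DeclareMathOperator{\Fac}{Fac}
\newenvironment{parts}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}\setlength{\itemsep}{0pt}}
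 {\end{enumerate}}

\begin{document}
\title{Grothendieck operators and the factorization property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Grothendieck operator need not factor through a Grothendieck space, answering a question of Gonz\'alez and Kania. The counterexample is an embedding of $c_0$ into $C(K)$, with $K$ a separable compact space, and it is not even a product of two Grothendieck operators. We also identify the operators that do factor: they are the ones lying in every transfinite power $\opG^\alpha$ of the ideal $\opG$ of Grothendieck operators. These powers are closed operator ideals, and no two of them coincide.
\end{abstract}

\section*{Introduction}
A Banach space is a \emph{Grothendieck space} if every weak$^*$ convergent sequence in its dual converges weakly. Reflexive spaces have this property for trivial reasons, and A.~Grothendieck \cite{Groth} discovered that $\ell_\infty$ has it too. The property now plays a part in the theory of vector measures, of spaces of continuous functions and of operator semigroups; an account is given in the survey \cite{GK}. It also has a version for operators: $T$ is a \emph{Grothendieck operator} if $T^*$ carries weak$^*$ convergent sequences to weakly convergent ones. These operators, studied for instance in \cite{DLS}, form a closed operator ideal $\opG$ which contains every operator that factors through a Grothendieck space.

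M.~Gonz\'alez and T.~Kania asked whether, conversely, every Grothendieck operator factors through a Grothendieck space \cite[Problem~31]{GK}. The model for such a statement is the theorem of Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite{DFJP} that weakly compact operators factor through reflexive spaces. S.~Heinrich \cite{Heinrich} extended that theorem to all injective and surjective operator ideals satisfying a condition on $\ell_p$-sums. His result does not cover $\opG$, which is not injective: the inclusion of $c_0$ in $\ell_\infty$ is a Grothendieck operator, but the identity of $c_0$ is not. A factorization obviously exists if the domain or the codomain is a Grothendieck space. It also exists if the dual ball of the codomain is weak$^*$ sequentially compact, since the operator is then weakly compact. As far as we know, the general question has remained open.

In this paper we answer the question in the negative, without any additional set-theoretic hypothesis, and we determine what is needed for a factorization to exist. An operator that factors through a Grothendieck space is a product of any number of Grothendieck operators. Continuing this observation transfinitely gives one necessary condition for each ordinal. We prove that these conditions together are sufficient, and that each is strictly stronger than its predecessors.

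The paper is arranged as follows. Section~\ref{prelim} fixes notation and records the classical theorems that we use. In Section~\ref{powers} we define the transfinite powers $\opI^\alpha$ of a closed, surjective operator ideal $\opI$ and check that they are again closed and surjective. In Section~\ref{factor} we prove that an operator factors through a Grothendieck space if and only if it belongs to every $\opG^\alpha$. This is a case of a general theorem, which shows that idempotence is the exact substitute for injectivity in Heinrich's result. Section~\ref{example} contains the solution of the problem of Gonz\'alez and Kania. There we construct a separable compact space $K$ and an embedding of $c_0$ into $C(K)$ that lies in $\opG$ but not in $\opG^2$. In Section~\ref{higher} we show that $\opG^{\alpha+1}\neq\opG^\alpha$ for every ordinal $\alpha$. We also find operators in $\opG^\alpha$ that factor only through spaces with a complemented copy of $\ell_1$. Section~\ref{final} gives the corresponding results for Pe{\l}czy\'nski's property (V), together with some remarks and questions.

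The closest relatives of our first example that we know of are due to Th.~Schlumprecht \cite{Schlumprecht}, who studied limited sets in $C(K)$-spaces and proved that the Gelfand--Phillips property is not a three-space property. The use of almost disjoint families to build extensions of $c_0$ goes back to \cite{JL}. The use of $\ell_2$-sums in Section~\ref{factor} comes from \cite{DFJP,Heinrich}, and the push-out and pull-back constructions of Section~\ref{higher} are standard homological tools, for which see \cite{ACCGM}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and terminology}
Scalars may be real or complex. Subspaces of Banach spaces are closed unless we say otherwise, and operators are bounded and linear. The identity of $E$ is $I_E$. We write $(\bigoplus_iE_i)_1$ and $(\bigoplus_iE_i)_2$ for $\ell_1$- and $\ell_2$-sums, and $\cont$ for the cardinality of the continuum. An operator is \emph{unconditionally converging} if it is bounded below on no subspace isomorphic to $c_0$. We shall use without comment the fact that, under a surjective operator with separable kernel, the preimage of a separable subspace is separable.

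Operator ideals are understood in the sense of \cite{Pietsch}. The ideals of all operators and of weakly compact operators are $\opB$ and $\opW$. An ideal $\opI$ is \emph{closed} if each component $\opI(E,F)$ is norm closed. It is \emph{surjective} if $T\in\opI$ whenever $TQ\in\opI$ for some surjective operator $Q$. The \emph{product} of two ideals is the ideal
\[
\opJ\circ\opI=\{BA \mid A\in\opI,\ B\in\opJ\},
\]
where the intermediate space is arbitrary, and $\opI$ is \emph{idempotent} if $\opI\circ\opI=\opI$. We denote by $\Fac(\opI)$ the class of operators that factor through some Banach space $Z$ with $I_Z\in\opI$. The ideal $\opI$ has the \emph{factorization property} if $\Fac(\opI)=\opI$.

We need only the following special case of Heinrich's $\Sigma_2$-condition.

\begin{definition}
An operator ideal $\opI$ satisfies $(\Sigma)$ if an operator $(\bigoplus_{n\in\N}E_n)_2\to F$ belongs to $\opI$ whenever its restriction to each summand $E_n$ does.
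\end{definition}

Such an ideal is closed. Indeed, a norm limit $T$ of elements of $\opI(E,F)$ can be written as $\sum_nT_n$ with $T_n\in\opI$ and $\sum_n2^n\norm{T_n}<\infty$. Then $T$ is the composite of $x\mapsto(2^{-n}x)_n$ and $(x_n)_n\mapsto\sum_n2^nT_nx_n$, and the second operator lies in $\opI$ by $(\Sigma)$.

Besides the theorems of Gantmacher, Eberlein--\v{S}mulian and Krein on weak compactness, we shall call on four classical results. For the first three see also \cite{AK}, and for the last see \cite{ACCGM}.

\begin{theorem}\label{classical}\leavevmode
\begin{parts}
\item \textup{(Bessaga--Pe{\l}czy\'nski \cite{BP})} If $Z$ has no complemented subspace isomorphic to $\ell_1$, then every operator $Z\to\ell_1$ is compact.
\item \textup{(Sobczyk \cite{Sobczyk})} A subspace of a separable Banach space that is isomorphic to $c_0$ is complemented.
\item \textup{(Pe{\l}czy\'nski \cite{Pel})} Every unconditionally converging operator defined on $C[0,1]$ is weakly compact.
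\item \textup{(Amir \cite{Amir})} There is a Banach space containing $\ell_\infty/c_0$ as an uncomplemented subspace.
\end{parts}
\end{theorem}

\subsection{Grothendieck operators}
Weak$^*$ null sequences $(f_k)$ in $F^*$ correspond to operators $S\colon F\to c_0$ by the formula $Sy=(f_k(y))_k$. For $T\colon E\to F$, the sequence $(T^*f_k)$ is weakly null exactly when $(ST)^{**}$ takes values in $c_0$. Hence
\begin{equation}\label{test}
T\in\opG\quad\Longleftrightarrow\quad ST\in\opW\ \text{ for every operator }S\colon F\to c_0 .
\end{equation}
A space $Z$ is a Grothendieck space if and only if $I_Z\in\opG$, so $\Fac(\opG)$ is the class of operators that factor through Grothendieck spaces. The following facts are known, and we include the short proofs.

\begin{proposition}\label{basic}\leavevmode
\begin{parts}
\item $\opG$ is a surjective operator ideal satisfying $(\Sigma)$.
\item If $A\in\opG(E,D)$ and $B\colon D\to F$ has separable range, then $BA$ is weakly compact.
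\item An operator with separable range defined on a Grothendieck space is weakly compact. In particular, a Grothendieck space has no complemented copy of $\ell_1$.
\end{parts}
\end{proposition}

\begin{proof}
The ideal $\opW$ is surjective by the open mapping theorem. It satisfies $(\Sigma)$ because the bidual of $(\bigoplus_nE_n)_2$ is $(\bigoplus_nE_n^{**})_2$, in which the summands span a dense subspace: if $T^{**}$ maps each $E_n^{**}$ into $F$, then its whole range lies in $F$. Now (i) follows from (\ref{test}).

For (ii) we may assume that $F$ is separable. A bounded sequence in $F^*$ then has a weak$^*$ convergent subsequence, and $A^*B^*$ carries this subsequence to a weakly convergent one. So $(BA)^*$, and with it $BA$, is weakly compact. Part (iii) is the case where $A$ is an identity operator.
\end{proof}

\section{Transfinite powers of an operator ideal}\label{powers}
In this section we introduce the ideals in terms of which our results are stated.

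\begin{definition}
For an operator ideal $\opI$, put
\[
\opI^0=\opB,\qquad \opI^{\alpha+1}=\opI^\alpha\circ\opI,\qquad
\opI^\lambda=\bigcap_{\alpha<\lambda}\opI^\alpha\quad(\lambda\text{ a limit ordinal}),
\]
and let $\opI^\infty$ be the class of operators that belong to $\opI^\alpha$ for every ordinal $\alpha$.
\end{definition}

These classes are operator ideals, they decrease as $\alpha$ increases, and $\opI^1=\opI$. The order of the factors matters: an element of $\opI^{\alpha+1}$ is an operator in $\opI$ \emph{followed by} an operator in $\opI^\alpha$.

\begin{theorem}\label{powerthm}
Let $\opI$ be a closed, surjective operator ideal.
\begin{parts}
\item For every ordinal $\alpha$, the ideal $\opI^\alpha$ is closed and surjective.
\item For every Banach space $F$ there is an ordinal $\theta$ such that $\opI^\theta(E,F)=\opI^\infty(E,F)$ for all Banach spaces $E$.
\end{parts}
\end{theorem}

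That a product of closed ideals is closed is a result of Heinrich \cite{Heinrich}. In the surjective case it follows quickly from the next lemma, which we need in any event.

\begin{lemma}\label{normal}
Let $\opI$ and $\opJ$ be operator ideals, with $\opJ$ surjective. Every $T\in\opJ\circ\opI$ can be written as $T=BA$, where $A\in\opI$, $B\in\opJ$, $B$ is one-to-one, $\norm A\leqslant1$ and $\norm B\leqslant\norm T$.
\end{lemma}

\begin{proof}
We may assume that $T\colon E\to F$ is nonzero. Write $T=B_0A_0$ with $A_0\in\opI(E,D_0)$ and $B_0\in\opJ(D_0,F)$, scaled so that $\norm{B_0}\leqslant\norm T$. Define $R\colon E\oplus_1D_0\to F$ by
\[
R(x,z)=Tx+B_0z=B_0(A_0x+z).
\]
The two expressions show that $\norm R\leqslant\norm T$ and that $R\in\opJ$. Let $q$ be the quotient map onto $(E\oplus_1D_0)/\ker R$, and write $R=Bq$. Then $B$ is one-to-one, $\norm B\leqslant\norm T$, and $B\in\opJ$ by surjectivity. Put $Ax=q(x,0)$, so that $T=BA$ and $\norm A\leqslant1$. Since also $Ax=q(0,A_0x)$, we have $A\in\opI$.
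\end{proof}

\begin{proof}[Proof of Theorem~\ref{powerthm}]
Both properties in (i) hold for $\opB$ and pass to intersections. It is therefore enough to prove them for $\opJ\circ\opI$, where $\opJ$ is closed and surjective.

Suppose that $Q$ is a surjective operator and $TQ\in\opJ\circ\opI$. Write $TQ=BA$ as in Lemma~\ref{normal}. As $B$ is one-to-one, $A$ vanishes on $\ker Q$, so $A=A'Q$ for an operator $A'$. Then $A'\in\opI$ and $T=BA'$. This proves surjectivity.

Next let $T$ be a norm limit of operators in $\opJ\circ\opI$. Write $T=\sum_nT_n$ with $T_n\in\opJ\circ\opI$ and $\sum_n2^n\norm{T_n}<\infty$, and let $T_n=B_nA_n$ be a factorization through a space $D_n$ as in Lemma~\ref{normal}. The operators
\[
Ax=(2^{-n}A_nx)_n,\qquad B(z_n)_n=\sum_n2^nB_nz_n
\]
factor $T$ through $(\bigoplus_nD_n)_1$. They are norm limits of elements of $\opI$ and of $\opJ$ respectively, so $T\in\opJ\circ\opI$.

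For (ii), let $\mathcal N(F)$ be the set of Banach spaces $D$ whose underlying vector space is contained in $F$ and for which the inclusion $i_D\colon D\to F$ is an operator. For each $D\in\mathcal N(F)$ with $i_D\notin\opI^\infty$, take the least ordinal $\alpha$ such that $i_D\notin\opI^\alpha$. Let $\theta$ be an upper bound for this set of ordinals. Given $T\in\opI^\theta(E,F)$, let $D$ be the range of $T$ with the norm of $E/\ker T$. Then $i_D\in\opI^\theta$ by (i). Hence $i_D\in\opI^\infty$, and so $T\in\opI^\infty$.
\end{proof}

\begin{remark}
By Lemma~\ref{normal}, the intermediate spaces for operators into $F$ can always be taken from $\mathcal N(F)$. For surjective ideals, the definition of the powers is thus an ordinary recursion on a set, carried out for each codomain separately.
\end{remark}

\section{Factorization through Grothendieck spaces}\label{factor}
We now characterize the operators that do factor through a Grothendieck space. By Proposition~\ref{basic}(i), the following theorem applies to $\opI=\opG$.

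\begin{theorem}\label{facthm}
Let $\opI$ be a surjective operator ideal satisfying $(\Sigma)$. For an operator $T\colon E\to F$, the following are equivalent:
\begin{parts}
\item $T$ factors through a Banach space $Z$ with $I_Z\in\opI$.
\item $T\in\opI^\alpha$ for every ordinal $\alpha$.
\item There are Banach spaces $D_n$ and operators $A_n\in\opI(D_n,D_{n+1})$ and $B_n\colon D_n\to F$, for $n\geqslant0$, such that $D_0=E$, $B_0=T$ and $B_n=B_{n+1}A_n$ for all $n$.
\end{parts}
\end{theorem}

No bound on the norms of the operators is required in (iii).

\begin{proof}
(i)$\Rightarrow$(ii). If $I_Z\in\opI$, then the identity $I_Z=I_ZI_Z$ and transfinite induction show that $I_Z\in\opI^\alpha$ for every $\alpha$. The same then holds for every operator that factors through $Z$.

(ii)$\Rightarrow$(iii). Let $\theta$ be the ordinal associated with $F$ in Theorem~\ref{powerthm}(ii). Any $B\in\opI^\infty(D,F)$ lies in $\opI^{\theta+1}$, so $B=B'A$ for some space $D'$, some $A\in\opI(D,D')$ and some $B'\in\opI^\theta(D',F)=\opI^\infty(D',F)$. Starting from $B_0=T$ and applying this repeatedly, we obtain (iii).

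(iii)$\Rightarrow$(i). Choose $t_n>0$ with $\sum_nt_n^2\norm{B_n}^2<\infty$. Put $G=(\bigoplus_{n\geqslant0}D_n)_2$, let $U_n\colon D_n\to G$ be the canonical injections, and define
\[
R\colon G\to F,\qquad R(z_n)_n=\sum_nt_nB_nz_n .
\]
Let $Z=G/\ker R$, with quotient map $q$. For each $n$ we have
\[
RU_n=t_nB_{n+1}A_n=\frac{t_n}{t_{n+1}}\,RU_{n+1}A_n .
\]
Since $q$ and $R$ have the same kernel, it follows that
\[
qU_n=\frac{t_n}{t_{n+1}}\,qU_{n+1}A_n\in\opI .
\]
By $(\Sigma)$ we get $q\in\opI$, and then $I_Z\in\opI$ because $\opI$ is surjective. Finally, $R$ factors through $Z$, and hence so does $T=t_0^{-1}RU_0$.
\end{proof}

\begin{corollary}\label{faccor}
Let $\opI$ be a surjective operator ideal satisfying $(\Sigma)$.
\begin{parts}
\item $\Fac(\opI)$ is a closed, surjective operator ideal, and it is the largest idempotent ideal contained in $\opI$.
\item For any ordinal $\alpha$, we have $\opI^{\alpha+1}=\opI^\alpha$ if and only if $\opI^\alpha=\Fac(\opI)$. In particular, $\opI$ has the factorization property if and only if it is idempotent.
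\end{parts}
\end{corollary}

\begin{proof}
We have $\Fac(\opI)=\opI^\infty$, which is closed and surjective by Theorem~\ref{powerthm}(i). It is idempotent because both factors in a factorization through $Z$ themselves factor through $Z$. If $\opJ\subseteq\opI$ is idempotent, then $\opJ\subseteq\opI^\alpha$ for all $\alpha$ by induction. This proves (i).

If $\opI^{\alpha+1}=\opI^\alpha$, then induction gives $\opI^\beta=\opI^\alpha$ for all $\beta\geqslant\alpha$, so $\opI^\alpha=\opI^\infty$. The converse holds because $\opI^\infty\subseteq\opI^{\alpha+1}\subseteq\opI^\alpha$.
\end{proof}

The question of Gonz\'alez and Kania is therefore equivalent to asking whether $\opG^2=\opG$.

\section{A counterexample with values in a $C(K)$-space}\label{example}
This section is devoted to the following example.

\begin{theorem}\label{main}
There are a separable, zero-dimensional compact Hausdorff space $K$ of weight $\cont$ and an isometric embedding $j\colon c_0\to C(K)$ with the following properties:
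\begin{parts}
\item $\norm{j^*\mu_k}\to0$ for every weak$^*$ null sequence $(\mu_k)$ in $C(K)^*$. In particular, $j$ is a Grothendieck operator.
\item Every Grothendieck operator with codomain $C(K)$ has separable range.
\end{parts}
\end{theorem}

Since $K$ is separable, $C(K)$ is isometric to a subalgebra of $\ell_\infty$. Before constructing $K$, we show how the theorem settles the factorization problem.

\begin{corollary}\label{answer}
The ideal $\opG$ does not have the factorization property. More precisely, with $K$ and $j$ as in Theorem~\ref{main}:
\begin{parts}
\item Every element of $\opG^2$ with codomain $C(K)$ is weakly compact.
\item The Grothendieck operator $j$ is at distance $1$ from $\opG^2(c_0,C(K))$, and so does not factor through a Grothendieck space.
\item If $E$ is any Banach space that is not a Grothendieck space, then some Grothendieck operator $E\to C(K)$ does not factor through a Grothendieck space.
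\end{parts}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{main}(ii) and Proposition~\ref{basic}(ii). If $T\in\opG^2(c_0,C(K))$, then $T^*$ is a weakly compact operator into $\ell_1$, so $T$ is compact. Hence $\norm{Te_n}\to0$ for the unit vectors $e_n$, and $\norm{j-T}\geqslant1$. As $\norm j=1$ and $\Fac(\opG)\subseteq\opG^2$, this gives (ii). For (iii), use (\ref{test}) to find $S\colon E\to c_0$ that is not weakly compact. Then $jS$ is a Grothendieck operator that is not weakly compact, and (i) applies.
\end{proof}

Let $\Gamma=\{0,1\}^\N$ be the Cantor set. We call a family $(M_\gamma)_{\gamma\in\Gamma}$ of infinite subsets of a countable set \emph{almost disjoint} if $M_\gamma\cap M_{\gamma'}$ is finite whenever $\gamma\neq\gamma'$. The basic example is $(b_\gamma)_{\gamma\in\Gamma}$, where $b_\gamma$ is the set of finite initial segments of $\gamma$, regarded as a subset of the binary tree $\mathcal T$. We shall play this family off against one that has no Borel description. The latter is found by counting, a method applied to almost disjoint families in \cite{MP}, for example.

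\begin{lemma}\label{nonborel}
There is an almost disjoint family $(M_\gamma)_{\gamma\in\Gamma}$ of subsets of $\N$ for which no sequence $(H_k)_{k\in\N}$ of Borel subsets of $\Gamma$ satisfies
\begin{equation}\label{borel}
M_\gamma\mathbin{\triangle}\{k\in\N\mid\gamma\in H_k\}\ \text{ is finite for every }\gamma\in\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Start from any almost disjoint family $(N_\gamma)_{\gamma\in\Gamma}$ in $\N$, and consider the families $M_\gamma=N_{\pi(\gamma)}$, where $\pi$ is a permutation of $\Gamma$. Distinct sets $N_\gamma$ have infinite symmetric difference, so a given sequence $(H_k)$ satisfies (\ref{borel}) for at most one $\pi$. There are $\cont$ sequences of Borel sets and $2^\cont$ permutations.
\end{proof}

We recall the compact space associated with an almost disjoint family $(N_\gamma)_{\gamma\in\Gamma}$ in a countable set $N$. Topologize the disjoint union $N\cup\Gamma$ by making the points of $N$ isolated and taking the sets $\{\gamma\}\cup(N_\gamma\setminus C)$, for finite $C\subseteq N$, as basic neighbourhoods of $\gamma$. Then form the one-point compactification $N\cup\Gamma\cup\{\infty\}$. This is a separable, zero-dimensional compact Hausdorff space of weight $\cont$, in which each set $\{\gamma\}\cup N_\gamma$ is clopen. It is also sequentially compact. Indeed, a sequence of distinct points either has infinitely many terms in some $N_\gamma$, and these converge to $\gamma$, or it converges to $\infty$.

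\begin{construction}
Fix $(M_\gamma)_{\gamma\in\Gamma}$ as in Lemma~\ref{nonborel}. Let $\Psi=\mathcal T\cup\Gamma\cup\{\infty\}$ be the compact space associated with $(b_\gamma)_{\gamma\in\Gamma}$. Let $\mathcal P$ be the set of all sequences $p=(p_k)_{k\in\N}$ of pairwise disjoint, nonempty, finite subsets of $\N$. For $p\in\mathcal P$ and $\gamma\in\Gamma$ put
\[
M_{p,\gamma}=\bigcup_{k\in M_\gamma}p_k .
\]
The family $(M_{p,\gamma}\cup b_\gamma)_{\gamma\in\Gamma}$ is almost disjoint in the disjoint union $\N\cup\mathcal T$. Let $\Psi_p$ be the associated compact space. Thus $\Psi_p=\N\cup\Psi$, and $\Psi$ is a closed subspace of $\Psi_p$. Inside $\prod_{p\in\mathcal P}\Psi_p$, identify $n\in\N$ with the point all of whose coordinates equal $n$, and set
\[
L=\Psi^{\mathcal P},\qquad K=\N\cup L .
\]
\end{construction}

A point $t$ of the product lies outside $K$ exactly when there are $p,p'\in\mathcal P$ and $n\in\N$ with $t_p=n$ and $t_{p'}\neq n$. This is an open condition, so $K$ is compact. It is zero-dimensional and of weight $\cont$, and each $n\in\N$ is isolated in $K$. Since $\mathcal P$ has cardinality $\cont$, the Hewitt--Marczewski--Pondiczery theorem \cite[Theorem~2.3.15]{Engelking} shows that $L$ is separable. Hence so is $K$.

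Let $j\colon c_0\to C(K)$ extend each sequence by zero on $L$. Then $j$ is an isometric embedding. If $f\in C(K)$ vanishes on $L$ and $\varepsilon>0$, then $\{\abs f\geqslant\varepsilon\}$ is a compact subset of $\N$, hence finite. So $j(c_0)$ is the kernel of the restriction operator $R\colon C(K)\to C(L)$, which is surjective by Tietze's theorem.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
Let $(\mu_k)$ be a weak$^*$ null sequence of measures on $K$. Then $j^*\mu_k$ is the restriction of $\mu_k$ to $\N$, and $\mu_k(\{n\})\to0$ for each $n$. Suppose that $\norm{j^*\mu_k}$ does not tend to zero. After passing to a subsequence and multiplying by a constant, we have $\abs{\mu_k}(\N)>17$ for all $k$. Passing to a further subsequence, we find pairwise disjoint finite sets $C_k\subseteq\N$ with
\[
\abs{\mu_k}(\N\setminus C_k)<1,\qquad\text{and hence}\qquad\abs{\mu_k}(C_k)>16 .
\]
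By considering the signs of real and imaginary parts, choose $p_k\subseteq C_k$ with $\abs{\mu_k(p_k)}>4$. From now on $p=(p_k)\in\mathcal P$ is fixed. The set $M_{p,\gamma}\cap C_k$ equals $p_k$ if $k\in M_\gamma$ and is empty otherwise. Therefore
\begin{equation}\label{gap}
\abs{\mu_k(M_{p,\gamma})}>3\quad\text{if }k\in M_\gamma,\qquad
\abs{\mu_k(M_{p,\gamma})}<1\quad\text{if }k\notin M_\gamma .
\end{equation}

For $s\in\Psi$ put $\lambda_k(s)=\mu_k(\{t\in L\mid t_p=s\})$, so that $\sum_{s\in\Psi}\abs{\lambda_k(s)}\leqslant\norm{\mu_k}$. Define
\[
h_k(\gamma)=\sum_{s\in b_\gamma}\lambda_k(s)+\lambda_k(\gamma)\qquad(\gamma\in\Gamma).
\]
In the usual topology of the Cantor set, the sum over $b_\gamma$ is a uniform limit of locally constant functions of $\gamma$. The last term vanishes outside a countable set. So $h_k$ is a Borel function, and $H_k=\{\gamma\in\Gamma\mid\abs{h_k(\gamma)}>2\}$ is a Borel set.

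Fix $\gamma\in\Gamma$. The set $V_\gamma=\{t\in K\mid t_p\in M_{p,\gamma}\cup b_\gamma\cup\{\gamma\}\}$ is clopen in $K$, so
\[
\mu_k(M_{p,\gamma})+h_k(\gamma)=\mu_k(V_\gamma)\longrightarrow0 .
\]
Once $\abs{\mu_k(V_\gamma)}<1$, it follows from (\ref{gap}) that $k\in M_\gamma$ if and only if $\gamma\in H_k$. Thus (\ref{borel}) holds, contrary to the choice of $(M_\gamma)$.
\end{proof}

For part (ii) we first consider the quotient $C(L)$. The argument adapts a familiar criterion for the Gelfand--Phillips property \cite{Drewnowski}.

\begin{lemma}\label{quotient}
Every Grothendieck operator $T\colon E\to C(L)$ is weakly compact and has separable range.
\end{lemma}

\begin{proof}
Let $L_0$ be the dense subset of $L$ consisting of the points with all but finitely many coordinates equal to $\infty$. A sequence in $L_0$ is constant in every coordinate outside some countable set. As $\Psi$ is sequentially compact, a diagonal argument gives a subsequence that converges in $L$. The corresponding point masses $\delta_t$ converge weak$^*$, so their images under $T^*$ converge weakly.

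By the theorems of Eberlein--\v{S}mulian and Krein, the closed absolutely convex hull $W$ of $\{T^*\delta_t\mid t\in L_0\}$ is weakly compact, and hence weak$^*$ closed. The unit ball of $C(L)^*$ is the weak$^*$ closed absolutely convex hull of $\{\delta_t\mid t\in L_0\}$, so $T^*$ maps it into $W$. Thus $T$ is weakly compact.

Since $L$ is separable, countably many point evaluations separate the elements of $C(L)$. Every weakly compact subset of $C(L)$ is therefore weakly metrizable, hence weakly separable, and so spans a separable subspace. It follows that $T$ has separable range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
If $T\colon E\to C(K)$ is a Grothendieck operator, then so is $RT$, which has separable range by Lemma~\ref{quotient}. The operator $R$ is surjective with separable kernel, so $T$ has separable range.
\end{proof}

\section{Counterexamples of every order}\label{higher}
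We have seen that $\opG^2\neq\opG$. It remains possible that some higher power of $\opG$ equals $\Fac(\opG)$, so that Theorem~\ref{facthm}(ii) could be tested at a single ordinal. The next theorem rules this out.

\begin{theorem}\label{hier}
Let $\alpha$ be an ordinal.
\begin{parts}
\item There are a Banach space $Y$ and an isometric embedding in $\opG^\alpha(c_0,Y)$ such that every operator from a Grothendieck space into $Y$ is weakly compact.
\item There are a Banach space $Y$ and an isometric embedding $T\in\opG^\alpha(\ell_1(\omega_1),Y)$ such that every space through which $T$ factors contains a complemented copy of $\ell_1$.
\item $\opG^{\alpha+1}\subsetneq\opG^\alpha$.
\end{parts}
\end{theorem}

The spaces $Y$ will be built by repeated extensions. We keep control of them through a strengthening of the separable range condition that is stable under this process.

\begin{definition}
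A Banach space $F$ belongs to the class $\clS$ if the following holds: for every separable subspace $N$ of $F$ and every Banach space $Z$ with no complemented copy of $\ell_1$, all operators $Z\to F/N$ have separable range. An \emph{admissible extension} of a Banach space $X$ is a Banach space $Y$ that contains $X$ isometrically and satisfies $Y/X\in\clS$.
\end{definition}

The class $\clS$ is invariant under isomorphism and contains all separable spaces. Theorem~\ref{hier} rests on two propositions.

\begin{proposition}\label{perm}\leavevmode
\begin{parts}
\item Every subspace of a member of $\clS$ belongs to $\clS$.
\item If $X$ is a subspace of $F$ and both $X$ and $F/X$ belong to $\clS$, then $F\in\clS$.
\item The $\ell_1$-sum of any family of members of $\clS$ belongs to $\clS$.
\end{parts}
\end{proposition}

\begin{proposition}\label{extend}
For every ordinal $\alpha$, every Banach space $X$ has an admissible extension $Y$ such that the inclusion $X\to Y$ belongs to $\opG^\alpha$.
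\end{proposition}

\begin{proof}[Proof of Theorem~\ref{hier}]
Apply Proposition~\ref{extend} to $X=c_0$ or to $X=\ell_1(\omega_1)$. Both spaces lie in $\clS$, the second by Proposition~\ref{perm}(iii). Hence $Y\in\clS$ by Proposition~\ref{perm}(ii). Taking $N=\{0\}$, we see that an operator $Z\to Y$ has separable range whenever $Z$ has no complemented copy of $\ell_1$.

For $X=c_0$, this and Proposition~\ref{basic}(iii) give (i). For $X=\ell_1(\omega_1)$ the inclusion has nonseparable range, which gives (ii). Either example shows that $\opG^\alpha\neq\Fac(\opG)$, so (iii) follows from Corollary~\ref{faccor}(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{perm}]
Part (i) holds because $X/N$ is a subspace of $F/N$ whenever $N\subseteq X\subseteq F$. In the other two parts, let $N$ be a separable subspace of the space $F$ under consideration, and let $T\colon Z\to F/N$ be an operator, where $Z$ has no complemented copy of $\ell_1$. It suffices to find a separable subspace $M$ with $N\subseteq M\subseteq F$ for which the induced operator $T_M\colon Z\to F/M$ has separable range.

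(ii) Let $\pi\colon F\to F/X$ be the quotient map, and let $N_1$ be the closure of $\pi(N)$. Since $F/X\in\clS$, the operator $Z\to(F/X)/N_1$ induced by $T$ has separable range. So there is a separable subspace $M_1$ of $F/X$, containing $N_1$, such that $\pi(y)\in M_1$ whenever $y+N\in T(Z)$.

Choose a bounded sequence in $F$ whose image under $\pi$ is a dense subset of the unit ball of $M_1$. Let $M$ be the closed span of this sequence and $N$. Then $M$ is separable and $\pi(M)=M_1$. Consequently $X+M=\pi^{-1}(M_1)$ is closed, and $T_M$ takes values in $(X+M)/M$. By the open mapping theorem, this space is isomorphic to $X/(X\cap M)$. Since $X\in\clS$, the range of $T_M$ is separable.

(iii) Let $F=(\bigoplus_{i\in I}F_i)_1$ with each $F_i\in\clS$, and let $N_i$ be the closure of the projection of $N$ to $F_i$. Each $N_i$ is separable, and only countably many are nonzero. So $M=(\bigoplus_iN_i)_1$ is a separable subspace containing $N$, and $F/M=(\bigoplus_iF_i/N_i)_1$. Each coordinate $T_i\colon Z\to F_i/N_i$ of $T_M$ has separable range. It remains to show that only countably many $T_i$ are nonzero.

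If not, there are $\varepsilon>0$, distinct indices $i_k$ and norm-one functionals $g_k$ on $F_{i_k}/N_{i_k}$ with $\norm{T_{i_k}^*g_k}>\varepsilon$ for all $k\in\N$. Then $z\mapsto(g_k(T_{i_k}z))_k$ is an operator $Z\to\ell_1$. It is not compact, because its coordinates do not tend to zero uniformly on the unit ball. This contradicts Theorem~\ref{classical}(i).
\end{proof}

By Proposition~\ref{perm}(ii), an admissible extension of an admissible extension of $X$ is again an admissible extension of $X$. We need three lemmas for the proof of Proposition~\ref{extend}. The first lets us perform many extensions at once.

\begin{lemma}\label{amalgam}
Let $X$ be a Banach space and $I$ a set. For $i\in I$, let $Y_i$ be an admissible extension of a Banach space $X_i$, and let $U_i\colon X_i\to X$ be an operator with $\norm{U_i}\leqslant1$. Then $X$ has an admissible extension $Y$ such that each $U_i$ extends to an operator $V_i\colon Y_i\to Y$.
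\end{lemma}

\begin{proof}
Put $G=(\bigoplus_iY_i)_1$ and $G_0=(\bigoplus_iX_i)_1$. Define $U\colon G_0\to X$ by $U(x_i)_i=\sum_iU_ix_i$, so that $\norm U\leqslant1$. Let
\[
\Delta=\{(Ug,-g)\mid g\in G_0\},\qquad Y=(X\oplus_1G)/\Delta .
\]
Since $\norm{x+Ug}+\norm g\geqslant\norm x$, the map $x\mapsto(x,0)+\Delta$ embeds $X$ isometrically in $Y$. The quotient $Y/X$ is isomorphic to $G/G_0=(\bigoplus_iY_i/X_i)_1$, which lies in $\clS$ by Proposition~\ref{perm}(iii). For $y\in Y_i\subseteq G$ put $V_iy=(0,y)+\Delta$. If $y\in X_i$, then $V_iy=(U_iy,0)+\Delta$, as required.
\end{proof}

\begin{lemma}\label{seed}
The space $c_0$ has an admissible extension $J$ in which it is not complemented.
\end{lemma}

\begin{proof}
By Theorem~\ref{classical}(iv), there is a Banach space $H$ containing $\ell_\infty/c_0$ as an uncomplemented subspace. Choose a set $\Lambda$ and a surjective operator $Q\colon\ell_1(\Lambda)\to H$, and put $E=Q^{-1}(\ell_\infty/c_0)$. Then $E\in\clS$ by parts (i) and (iii) of Proposition~\ref{perm}. Let $\rho\colon\ell_\infty\to\ell_\infty/c_0$ be the quotient map, and define
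\[
J=\{(x,e)\in\ell_\infty\oplus_\infty E\mid\rho x=Qe\}.
\]
The second coordinate maps $J$ onto $E$ with kernel $c_0\times\{0\}$. So $J$ is an admissible extension of $c_0$.

Suppose that $c_0$ is complemented in $J$. Then the surjection $J\to E$ has a bounded linear right inverse, which gives an operator $W\colon E\to\ell_\infty$ with $\rho W=Q|_E$. By the Hahn--Banach theorem, $W$ extends to an operator $\widetilde W\colon\ell_1(\Lambda)\to\ell_\infty$. As $\ker Q\subseteq E$, the operator $\rho\widetilde W$ vanishes on $\ker Q$. Hence $\rho\widetilde W=PQ$ for some $P\colon H\to\ell_\infty/c_0$. We have $PQe=Qe$ for all $e\in E$, so $P$ is a projection onto $\ell_\infty/c_0$. This contradicts the choice of $H$.
\end{proof}

\begin{lemma}\label{step}
Let $X$ be a Banach space.
\begin{parts}
\item $X$ has an admissible extension $Y$ such that every unconditionally converging operator defined on $Y$ is weakly compact on $X$.
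\item $X$ has an admissible extension $Y$ such that every operator $Y\to c_0$ is unconditionally converging on $X$.
\item $X$ has an admissible extension $Y$ such that the inclusion $X\to Y$ is a Grothendieck operator.
\end{parts}
\end{lemma}

\begin{proof}
(i) Regard $\ell_1$ as a subspace of $C[0,1]$. This extension is admissible, since the quotient is separable. Apply Lemma~\ref{amalgam} to the family of all operators $U\colon\ell_1\to X$ of norm at most one. We obtain an admissible extension $Y$ of $X$ such that each $U$ extends to an operator $V\colon C[0,1]\to Y$.

Let $S$ be an unconditionally converging operator on $Y$, and let $(x_n)$ be a sequence in the unit ball of $X$. Define $U$ by $Ue_n=x_n$, and let $V$ be its extension. Then $SV$ is unconditionally converging, so it is weakly compact by Theorem~\ref{classical}(iii). Hence $(Sx_n)=(SVe_n)$ has a weakly convergent subsequence.

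(ii) Let $J$ be as in Lemma~\ref{seed}. By Lemma~\ref{amalgam}, $X$ has an admissible extension $Y$ such that every $U\colon c_0\to X$ of norm at most one extends to an operator $V\colon J\to Y$. Suppose that $S\colon Y\to c_0$ is bounded below on a copy of $c_0$ in $X$. Then $SU$ is an isomorphic embedding of $c_0$ into itself for some such $U$. By Theorem~\ref{classical}(ii), there is $W\colon c_0\to c_0$ with $WSU=I_{c_0}$. But then $WSV$ is a projection of $J$ onto $c_0$, which is impossible.

(iii) Let $X_1$ be an extension of $X$ as in (i), and let $Y$ be an extension of $X_1$ as in (ii). Then $Y$ is an admissible extension of $X$. Every operator $Y\to c_0$ is unconditionally converging on $X_1$, and therefore weakly compact on $X$. Now use (\ref{test}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{extend}]
We use induction on $\alpha$, treating all spaces $X$ simultaneously. For $\alpha=0$ take $Y=X$.

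Suppose that the assertion holds for $\alpha$. By Lemma~\ref{step}(iii), $X$ has an admissible extension $X_1$ whose inclusion lies in $\opG$. By the inductive hypothesis, $X_1$ has an admissible extension $Y$ whose inclusion lies in $\opG^\alpha$. Then $Y$ is an admissible extension of $X$, and the inclusion $X\to Y$ lies in $\opG^\alpha\circ\opG=\opG^{\alpha+1}$.

Finally, let $\alpha$ be a limit ordinal. For each $\beta<\alpha$, choose an admissible extension $Y_\beta$ of $X$ whose inclusion lies in $\opG^\beta$. Apply Lemma~\ref{amalgam} with $X_\beta=X$ and $U_\beta=I_X$. We obtain an admissible extension $Y$ of $X$ whose inclusion factors through each inclusion $X\to Y_\beta$. It therefore lies in $\bigcap_{\beta<\alpha}\opG^\beta=\opG^\alpha$.
\end{proof}

\section{Concluding remarks}\label{final}
The same arguments apply to Pe{\l}czy\'nski's property (V). Let $\opV$ be the class of operators $T\colon E\to F$ such that $ST$ is weakly compact for every unconditionally converging operator $S$ defined on $F$. By definition, a space has property (V) when its identity belongs to $\opV$.

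\begin{proposition}
An operator factors through a space with property \textup{(V)} if and only if it belongs to $\opV^\alpha$ for every ordinal $\alpha$. Moreover, $\opV^{\alpha+1}\subsetneq\opV^\alpha$ for every $\alpha$. In particular, $\opV$ does not have the factorization property.
\end{proposition}

\begin{proof}
As in Proposition~\ref{basic}(i), $\opV$ inherits surjectivity and $(\Sigma)$ from $\opW$. So Theorem~\ref{facthm} gives the first assertion. Using part (i) of Lemma~\ref{step} instead of part (iii), the proof of Proposition~\ref{extend} yields an admissible extension $Y$ of $\ell_1(\omega_1)$ whose inclusion lies in $\opV^\alpha$. As before $Y\in\clS$, so this inclusion factors only through spaces with a complemented copy of $\ell_1$. Such spaces fail (V), because a projection onto a copy of $\ell_1$ is unconditionally converging and not weakly compact. Hence $\opV^\alpha\neq\Fac(\opV)$, and Corollary~\ref{faccor}(ii) applies.
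\end{proof}

Our results also bear on a problem of J.~Diestel \cite{Diestel}, restated as \cite[Problem~2]{GK}. He asked for a description of the spaces $F$ such that every operator from a Grothendieck space into $F$ is weakly compact. By Theorems~\ref{powerthm}(ii) and~\ref{facthm}, this holds if and only if, for some ordinal $\alpha$, every element of $\opG^\alpha$ with codomain $F$ is weakly compact. We do not regard this as an intrinsic description of the class. However, Corollary~\ref{answer} shows that the natural guess, namely the condition with $\alpha=1$, is too restrictive. Theorem~\ref{hier}(i) shows that no other fixed $\alpha$ will do.

The weight $\cont$ in Theorem~\ref{main} cannot be lowered in ZFC. Under Martin's axiom, every compact space of weight less than $\cont$ is sequentially compact (see \cite{vD}). In that case every Grothendieck operator into a space of density less than $\cont$ is weakly compact, and so factors through a reflexive space.

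We end with two questions about the codomains of our examples. The first is prompted by the fact that the operator $j$, when regarded as a map into $C(K)^{**}$, does factor through $c_0^{**}=\ell_\infty$.

\begin{question}
Does every Grothendieck operator into a dual Banach space factor through a Grothendieck space?
\end{question}

\begin{question}
Can the space $Y$ in Theorem~\ref{hier}(i) be taken to be a $C(K)$-space for every ordinal $\alpha$?
\end{question}

\end{document}
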